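# Global existence and partial regularity for the $p$-elastic flow of submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the negative $L^2$-gradient flow of $\int|A|^p$ plus a multiple of the volume, for closed immersed submanifolds of any dimension $m\ge2$ and any codimension. In the whole subcritical range $p>m$, every $W^{2,p}$-immersion starts a weak solution that exists for all time and remains a $C^{1,\alpha}$-immersion of the same manifold. Every weak solution is smooth away from its flat points and a set of parabolic codimension at least two. We also prove weak–strong uniqueness, subconvergence to a critical point, and convergence to a round sphere when the energy is nearly minimal.

## 1. Introduction

Let $M$ be a closed connected manifold of dimension $m\ge2$, and let $n>m$, $p>m$ and $\lambda,\delta\ge0$. To an immersion $f\in W^{2,p}(M,\mathbb R^n)$ with second fundamental form $A$ and volume measure $\mu_f$ we assign the energy
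$$
E(f)=\frac1p\int_M\langle A\rangle^p\,d\mu_f+\lambda\int_Md\mu_f,\qquad \langle A\rangle=(\delta^2+|A|^2)^{1/2}.
$$
The main case is the degenerate one, $\delta=0$. We call $f$ *non-degenerate* if it is smooth and $\langle A\rangle>0$ everywhere. We write $P_f^\perp$ for the normal projection along $f$, and set
$$
(v,w)_f=\int_MP^\perp_fv\cdot w\,d\mu_f,\qquad\|v\|_f^2=(v,v)_f .
$$

A *weak solution* of the gradient flow is a family of immersions
$$
f\in L^\infty_{\rm loc}\big([0,T),W^{2,p}\big)\cap W^{1,2}_{\rm loc}\big([0,T),L^2\big)
$$
such that, for almost every $t$,
$$
(\partial_tf,\psi)_{f_t}=-E'(f_t)\psi\qquad\text{for all }\psi\in W^{2,p}(M,\mathbb R^n).\tag{1.1}
$$
Such a family is continuous with values in $C^1$. We call it *dissipative* if
$$
E(f_t)+\int_s^t\|\partial_tf\|_f^2\le E(f_s)\tag{1.2}
$$
for $s=0$ and almost every $s>0$, and for all $t\ge s$.

For curves, Blatt, Hopper and Vorderobermeier [2] obtained short-time solutions for a restricted class of test functions. They asked about long-time existence, arbitrary test functions, independence of the reference curve, and uniqueness. Global weak solutions for curves were then constructed in [3] and by Okabe and Wheeler [15]. Both constructions use the constant speed parametrisation, which has no counterpart when $m\ge2$.

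In higher dimensions, De Giorgi proposed looking for curvature energies whose gradient flows never become singular. Mantegazza [14] proved that $\int1+|\nabla^k\nu|^2$, with $\nu$ the unit normal of a hypersurface, has this property when $k>m/2$. See [11] for higher codimension. The order of these flows grows with the dimension. In [14, §9], Mantegazza left open the smoothness problem for non-quadratic energies such as $\int1+|A|^p$ with $p>m$, whose flow has order four in every dimension. The static theory of this energy includes the compactness theorems of Langer [13] and Breuning [5]. For $m=2$ and $\delta=1$, Kuwert, Lamm and Li [12] proved smoothness of critical points and a Palais–Smale property.

Our aim is a global theory for the flow.

**Theorem 1.1 (Existence).** *Every immersion $f_0\in W^{2,p}(M,\mathbb R^n)$ is the initial value of a dissipative weak solution on $[0,\infty)$.*

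In particular, each $f_t$ is a $C^{1,1-m/p}$-immersion of $M$, regularly homotopic to $f_0$. The condition $p>m$ is the threshold for this behaviour. If $1<p\le m$, $\delta=0$ and $\lambda>0$, the radius of a round sphere obeys $\dot R=-\frac{m-p}{p}m^{p/2}R^{-p-1}-\lambda m/R$ and reaches zero in finite time.

Near any point of $(0,T)\times M$, a weak solution is, after a rigid motion, the graph of a function $u(t,x)\in\mathbb R^{n-m}$. Parabolic Hausdorff dimension refers to the cylinders
$$
\mathcal C_r(t_0,x_0)=(t_0-r^4,t_0+r^4)\times B_r(x_0),
$$
so that space-time has dimension $m+4$.

**Theorem 1.2 (Partial regularity).** *Let $u$ be a local graph representation of any weak solution. There is a set $\Sigma$ of parabolic Hausdorff dimension at most $m+2$ such that each point $z_0\notin\Sigma$ has one of the following properties:*

*(a) $u$ is $C^\infty$ in a space-time neighbourhood of $z_0$;*

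*(b) $\delta=0$, and the mean value of $|D^2u|^p$ over $\mathcal C_r(z_0)$ tends to zero as $r\to0$.*

*Almost every time slice of $\Sigma$ has Hausdorff dimension at most $m-2$.*

Thus for $\delta>0$ the solution is smooth off a closed set of parabolic codimension at least two. For $\delta=0$ its curvature vanishes almost everywhere outside the open set on which it is smooth.

**Theorem 1.3 (Weak–strong uniqueness).** *Let $g$ be a smooth solution on $[0,T]\times M$ with every $g_t$ non-degenerate. If $f$ is a dissipative weak solution on $[0,T]$ with $f_0=g_0$, then $f_t$ is a reparametrisation of $g_t$ for every $t\le T$.*

Non-degeneracy holds for a generic smooth immersion, because $A=0$ is a condition of codimension $(n-m)m(m+1)/2>m$.

**Theorem 1.4 (Asymptotics).** *Let $\lambda+\delta>0$ and let $f$ be a dissipative weak solution on $[0,\infty)$. Along a sequence $t_j\to\infty$, and after translation and reparametrisation, $f_{t_j}$ converges in $W^{2,p}$ to a critical point $f_\infty$ of $E$. If $f_\infty$ has a non-degenerate parametrisation, then, after reparametrisation, $f_t$ converges in $C^1$ to a translate of $f_\infty$ as $t\to\infty$.*

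**Corollary 1.5.** *Let $\lambda+\delta>0$, and let $E_*$ be the least energy of a round $m$-sphere. There is $\varepsilon>0$ such that every global dissipative weak solution with $E(f_0)<E_*+\varepsilon$ converges, after reparametrisation, to a round sphere.*

The construction uses the approximate normal graphs of [2]. We reach all test functions already at the discrete level, by rewriting an arbitrary variation as a graph before using it as a competitor. The resulting equation does not involve the reference immersion, so the flow can be restarted.

For Theorem 1.2 we follow the excess decay strategy for parabolic systems (cf. [4, 10]). Those results do not apply here. The time derivative is multiplied by a matrix depending on $Du$, the lower order terms grow like $|D^2u|^p$, and no local energy inequality is available to control $\partial_tu$. The main step is to show that the curvature itself is an admissible test function. This yields a Caccioppoli inequality in which $\partial_tu$ does not appear.

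## 2. Minimising movements scheme

Fix a smooth metric on $M$ with connection $\nabla$. Then $A=P_f^\perp\nabla^2f$ and $E(f)=\int_M\mathcal L(df,\nabla^2f)$. The integrand $\mathcal L(\xi,Q)$ is $C^2$, convex in $Q$, and analytic in $(\xi,Q)$ where $\langle A\rangle>0$. For $\xi=df$ in a compact set of injective maps,
$$
|\mathcal L|+|\mathcal L_\xi|\le C(1+|Q|)^p,\qquad|\mathcal L_Q|\le C(1+|Q|)^{p-1},
$$
$$
\big(\mathcal L_Q(\xi,Q+X)-\mathcal L_Q(\xi,Q)\big):X\simeq\big(\langle P_f^\perp Q\rangle+|P_f^\perp X|\big)^{p-2}|P_f^\perp X|^2.\tag{2.1}
$$
Here $\simeq$ means comparability up to constants. Since $p>m$, there is $\gamma_0\in(0,1)$ with
$$
\|w\|_{C^1}\le C\|w\|_{W^{2,p}}^{1-\gamma_0}\|w\|_{L^2}^{\gamma_0}.\tag{2.2}
$$
Composition with a diffeomorphism of class $W^{2,p}$ preserves the space $W^{2,p}$, the energy and the equation (1.1).

### 2.1. Approximate normal graphs

Let $f_*$ be a $C^1$-immersion. Choose a smooth subbundle $N\subset M\times\mathbb R^n$ with $\mathbb R^n=N_y\oplus df_*(T_yM)$ for all $y$, and let $\Pi_y$ be the orthogonal projection onto $N_y^\perp$. For an immersion $g$ transversal to $N$, let $\pi_g$ be the projection onto $N$ along the tangent planes of $g$. Note that $P_g^\perp\pi_g=P_g^\perp$.

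**Lemma 2.1.** *There are a closed ball $\mathscr U\subset C^1$ of radius $\rho>0$ about $f_*$, a smooth immersion $\tilde f$, and a continuous map $f\mapsto\sigma_f$ from $\mathscr U$ to the $C^1$-diffeomorphisms of $M$, such that $R(f)=f\circ\sigma_f$ has the following properties.*

*(i) The members of $\mathscr U\cup R(\mathscr U)$ are bounded in $C^1$, uniformly immersed and uniformly transversal to $N$. Moreover $\|R(f_*)-f_*\|_{C^1}<\rho/2$.*

*(ii) $R(f)-\tilde f$ is a section of $N$. If $f-\tilde f$ is already a section of $N$, then $\sigma_f=\mathrm{id}$.*

*(iii) If $f=g\circ\theta$ with $g\in W^{2,p}$ and $\theta$ a $C^1$-diffeomorphism, then $\theta\circ\sigma_f$ is of class $W^{2,p}$.*

*(iv) For $f,f'\in\mathscr U$ and $v=(f'-f)\circ\sigma_f$, we have $|R(f')-R(f)|\le C|v|$ pointwise. As $f'\to f$ in $C^1$,*
$$
R(f')-R(f)=\pi_{R(f)}v+o(1)|v|\qquad\text{uniformly on }M.
$$

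*If $f_*$ is smooth, we may take $\tilde f=f_*$.*

*Proof.* Consider the equation
$$
\Pi_y\big(f(x)-\tilde f(y)\big)=0 .
$$
When $f=\tilde f=f_*$ it is solved by $x=y$. There its derivatives in $x$ and $y$ are the isomorphisms $\pm\Pi_ydf_*$. By the implicit function theorem, for small $\rho$ and all $f,\tilde f\in\mathscr U$ it has a unique solution $x=\sigma_f(y)$ near $y$. This solution is $C^1$-close to the identity and depends continuously in $C^1$ on $(f,\tilde f)$. Choosing a smooth $\tilde f$ close enough to $f_*$ gives (i) and (ii).

For $z$ near $R(f)(y)$, the equation $\Pi_y(z-\tilde f(y))=0$ can also be solved locally as $y=\Upsilon(z)$, with $\Upsilon$ smooth. Hence $(\theta\circ\sigma_f)^{-1}=\Upsilon\circ g$ locally. This is a $C^1$-diffeomorphism of class $W^{2,p}$, and therefore so is its inverse.

For (iv), put $x=\sigma_f(y)$ and $x'=\sigma_{f'}(y)$. Then $\Pi_yf'(x')=\Pi_yf(x)$, and $\Pi_yf'$ is uniformly bi-Lipschitz near $y$. So $|x'-x|\le C|v(y)|$ in a chart, which gives the first claim. Furthermore,
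$$
f'(x')-f(x)=v(y)+\big(df(x)+o(1)\big)(x'-x).
$$
The left side lies in $N_y$, so applying $\pi_{R(f)}$ gives the second claim. ∎

We work in the *slice*
$$
\mathscr V=\{f\in\mathscr U\cap W^{2,p}: f-\tilde f\text{ is a section of }N\}.
$$
Let $w$ be a section of $N$ and $f\in\mathscr U\cup R(\mathscr U)$. Differentiating $\Pi w=0$ twice and using transversality, we find
$$
|w|\le C|P_f^\perp w|,\qquad|\nabla^2w|\le C\big(|P_f^\perp\nabla^2w|+|dw|+|w|\big).\tag{2.3}
$$
In particular,
$$
\|R(f)\|^p_{W^{2,p}}\le C(1+E(f))\qquad\text{for }f\in\mathscr U\cap W^{2,p}.\tag{2.4}
$$

**Lemma 2.2 (Change of reference).** *If $f$ is a weak solution with values in $\mathscr U$, then $R(f)$ is a weak solution with the same energy and the same value of $\|\partial_tf\|_f$.*

*Proof.* By (2.4) and Lemma 2.1(iv), $R(f)$ belongs to the required spaces, and
$$
\partial_tR(f)=\pi_{R(f)}(\partial_tf\circ\sigma_f)\qquad\text{for almost every }t.
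$$
The normal velocities therefore correspond under $\sigma_f$. At each such time, (1.1) is invariant under $\sigma_f$. ∎

The same proof applies locally, with $\tilde f$ a plane and $N$ constant. It gives the graph representations used in Theorem 1.2.

**Remark 2.3.** Let $f$ be a weak solution, and suppose $f_s\circ\sigma\in\mathscr V$ lies within distance $\rho/2$ of $f_*$. Then $|d\sigma|$ is bounded, uniformly for $s$ in a compact interval. Hence $R(f_t\circ\sigma)$ is defined on a time interval $[s,s+\tau]$ of uniform length. By repetition, the solution can be represented in $\mathscr V$ for as long as this representation stays within distance $\rho/2$ of $f_*$.

### 2.2. The discrete-time approximations

Let $f^0\in\mathscr V$ satisfy $\|f^0-f_*\|_{C^1}\le\rho/2$ and $E(f^0)\le E_0$. Fix a step size $h>0$. Given $f^j$ and $t=jh+s$ with $0<s\le h$, choose
$$
\hat f(t)\in\underset{g\in\mathscr V}{\operatorname{argmin}}\Big\{E(g)+\frac1{2s}\|g-f^j\|^2_{f^j}\Big\},\qquad f^{j+1}=\hat f((j+1)h).\tag{2.5}
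$$
Minimisers exist by (2.4), the compact embedding into $C^1$, and the convexity of $\mathcal L$ in $Q$. The sets of minimisers are compact in $C^1$ and have closed graph in $s$, so $\hat f$ can be chosen measurable. For the same $t$ put
$$
\bar f(t)=f^{j+1},\qquad\bar v(t)=\frac{f^{j+1}-f^j}h,\qquad\hat v(t)=\frac{\hat f(t)-f^j}s .
$$

**Lemma 2.4.** *We have*
$$
E(f^{j+1})+\frac12\int_{jh}^{(j+1)h}\big(\|\bar v\|_{f^j}^2+\|\hat v\|^2_{f^j}\big)\,dt\le E(f^j).\tag{2.6}
$$
*There is $\tau>0$, depending only on the slice and on $E_0$, such that $\|\hat f(t)-f_*\|_{C^1}\le3\rho/4$ whenever $h\le\tau$ and $t\le2\tau$.*

*Proof.* The minimal value in (2.5) is at most $E(f^j)$. It is locally Lipschitz in $s$, with derivative $-\frac12\|\hat v\|^2_{f^j}$ almost everywhere. This is De Giorgi's variational interpolation [1, Theorem 3.1.4]. Integration in $s$ gives (2.6).

From (2.3), (2.5) and (2.6) we get
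$$
\|f^i-f^j\|_{L^2}\le C\sqrt{|i-j|h},\qquad\|\hat f(t)-f^j\|_{L^2}\le C\sqrt s .
$$
By (2.2) and (2.4), $\|\hat f(t)-f^0\|_{C^1}\le Ct^{\gamma_0/2}$. The claim follows. ∎

## 3. Weak solutions

### 3.1. The Euler–Lagrange equation for arbitrary variations

**Lemma 3.1.** *For $h\le\tau$ and $t=jh+s\le2\tau$, the minimiser $g=\hat f(t)$ satisfies*
$$
E'(g)\psi=-(\hat v(t),\pi_g\psi)_{f^j}\qquad\text{for all }\psi\in W^{2,p}(M,\mathbb R^n).\tag{3.1}
$$

*Proof.* The immersion $g$ lies in the interior of $\mathscr U$, and $R(g)=g$. By Lemma 2.1, $R(g+\varepsilon\psi)\in\mathscr V$ for small $|\varepsilon|$, and
$$
E(R(g+\varepsilon\psi))=E(g+\varepsilon\psi),\qquad R(g+\varepsilon\psi)=g+\varepsilon\pi_g\psi+o(\varepsilon)\ \text{ in }C^0 .
$$
Both terms in (2.5) are therefore differentiable at $\varepsilon=0$ along these competitors. The derivative of their sum vanishes, which is (3.1). ∎

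The field $\pi_g\psi$ is in general only of class $W^{1,p}$. This causes no difficulty, because it enters only the $L^2$-term.

### 3.2. Passage to the limit

**Lemma 3.2.** *Let $g_i:(0,\tau)\to\mathscr V$ be bounded in $L^\infty W^{2,p}$ and converge to $g$ in $C^1$, uniformly in time. Suppose that $E'(g_i)\psi=\int G_i\cdot\psi$ for all $\psi$ and almost all times, where $G_i\rightharpoonup G$ in $L^2L^2$. Then $g_i\to g$ in $L^pW^{2,p}$, and $E'(g)\psi=\int G\cdot\psi$ for all $\psi$ and almost all times.*

*Proof.* Put $w_i=g_i-g$. Then $\int_0^\tau E'(g_i)w_i\,dt\to0$. The part involving $\mathcal L_\xi$ tends to zero, since $dw_i\to0$ uniformly. Also $\mathcal L_Q(dg_i,\nabla^2g)$ converges strongly in $L^{p/(p-1)}$, while $\nabla^2w_i\rightharpoonup0$ in $L^p$. Hence
$$
\iint\big(\mathcal L_Q(dg_i,\nabla^2g_i)-\mathcal L_Q(dg_i,\nabla^2g)\big):\nabla^2w_i\to0 .
$$
By (2.1) and (2.3), $w_i\to0$ in $L^pW^{2,p}$. The growth bounds on $\mathcal L$ now allow us to pass to the limit in the equation. ∎

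**Proposition 3.3.** *The immersion $f^0$ of §2.2 starts a dissipative weak solution on $[0,\tau]$.*

*Proof.* The piecewise affine interpolants of $(f^j)$ are bounded in $L^\infty W^{2,p}\cap W^{1,2}L^2$. By (2.2) and the Arzelà–Ascoli theorem, along a sequence $h\to0$ they converge in $C^1$, uniformly in time, to a family $f$ with $f_0=f^0$. The families $\bar f$, $\hat f$ and $t\mapsto f^j$ have the same limit. We may assume that $\bar v\rightharpoonup\partial_tf$ and $\hat v\rightharpoonup v$ in $L^2L^2$.

Equation (3.1) holds for both pairs $(\bar f,\bar v)$ and $(\hat f,\hat v)$. Lemma 3.2 and the identity $P_f^\perp\pi_f=P_f^\perp$ give
$$
-E'(f)\psi=(\partial_tf,\psi)_f=(v,\psi)_f\qquad\text{for all }\psi .
$$
This proves (1.1) and shows that $\|v\|_f=\|\partial_tf\|_f$. Along a further subsequence, $E(\bar f(s))\to E(f_s)$ for almost every $s$. Summing (2.6) and using lower semicontinuity, we obtain (1.2). ∎

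### 3.3. Restarting the flow

We use the following case of the compactness theorem of Langer and Breuning [5, Theorem 1.1].

**Theorem 3.4.** *Let $p>m$, and let $g_i:M\to\mathbb R^n$ be $W^{2,p}$-immersions with bounded volume and bounded $\int|A|^p\,d\mu$. Along a subsequence there are vectors $c_i$ and $C^1$-diffeomorphisms $\theta_i$ such that $g_i\circ\theta_i-c_i$ converges in $C^1$ to an immersion.*

*Proof of Theorem 1.1.* We claim that, under given bounds on energy and volume, all initial immersions start dissipative solutions on a common time interval.

If not, there are $g_i$ satisfying these bounds which start no such solution on $[0,1/i]$. Let $f_*$ be a limit given by Theorem 3.4, and build a slice about it. For large $i$, the immersion $R(g_i\circ\theta_i-c_i)$ lies in $\mathscr V$, within distance $\rho/2$ of $f_*$. By Proposition 3.3 it starts a solution on an interval independent of $i$. By Lemma 2.1(iii), it differs from $g_i$ by a translation and a $W^{2,p}$-diffeomorphism. Undoing these gives a contradiction.

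Dissipative solutions can be concatenated, since (1.2) holds from each starting time. The energy stays below $E_0=E(f_0)$, so it remains to bound the volume $\mathrm{vol}(t)$ on finite time intervals. Mollification in time justifies the formula $\mathrm{vol}'=-\int\operatorname{tr}A\cdot\partial_tf\,d\mu$. As $|A|^2\le1+|A|^p$, we get
$$
|\mathrm{vol}'|\le C(E_0+\mathrm{vol})^{1/2}\|\partial_tf\|_f .
$$
By (1.2), the quantity $(E_0+\mathrm{vol})^{1/2}$ increases by at most $C\sqrt{E_0t}$ up to time $t$. Any finite time is thus reached in finitely many steps. ∎

## 4. Higher regularity

By Lemma 2.2, a local graph representation $u$ belongs to $L^\infty W^{2,p}\cap W^{1,2}L^2$. Its gradient is Hölder continuous in $x$ with exponent $\alpha=1-m/p$, and Hölder continuous in $t$ by (2.2). We work in a fixed relatively compact part of its domain. Constants may depend on the supremum and the Hölder norm of $Du$ there.

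For $\xi=Du$ set
$$
J(\xi)=\det(I+\xi^T\xi)^{1/2},\qquad a(\xi)=J(\xi)(I+\xi\xi^T)^{-1}.
$$
The matrix $a$ is symmetric and positive definite. The bending energy has the integrand
$$
F(\xi,Q)=\tfrac1pJ(\xi)\big(\delta^2+|Q|_\xi^2\big)^{p/2},
$$
where $|\cdot|_\xi$ is a smooth family of Euclidean norms. Hence
$$
F_{QQ}\simeq\langle Q\rangle^{p-2}I,\qquad|F_Q|+|F_{Q\xi}|\le C\langle Q\rangle^{p-1},\qquad|F_\xi|+|F_{\xi\xi}|\le C\langle Q\rangle^p.\tag{4.1}
$$
The bijection $V(Q)=\langle Q\rangle^{p/2-1}Q$ satisfies the standard inequalities
$$
|V(Q)-V(Q')|\simeq(\langle Q\rangle+\langle Q'\rangle)^{p/2-1}|Q-Q'|,\qquad|Q-Q'|^p\le C|V(Q)-V(Q')|^2.\tag{4.2}
$$

Given $z_0=(t_0,x_0)$ and a small $r\le1$, define on $\mathcal C_1=\mathcal C_1(0)$
$$
u_r(t,x)=r^{-2}u(t_0+r^4t,x_0+rx),
$$
$$
\xi=rDu_r,\qquad U=D^2u_r,\qquad V=V(U),\qquad\Lambda=1+\langle U\rangle .
$$
Write $\xi_0=\xi(0)$, $a=a(\xi)$ and $a_0=a(\xi_0)$. For a fixed $\beta\in(0,1)$ we have
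$$
D\xi=rU,\qquad|\xi-\xi_0|\le Cr^\beta.\tag{4.3}
$$
For almost every time, and all compactly supported $\varphi\in W^{2,p}$, equation (1.1) gives
$$
\int a\,\partial_tu_r\cdot\varphi+F_Q(\xi,U):D^2\varphi+r\big(F_\xi(\xi,U)+\lambda J_\xi(\xi)\big):D\varphi\,dx=0.\tag{4.4}
$$

### 4.1. Higher differentiability

Let $\zeta\in C_c^\infty(\mathcal C_1)$ with $0\le\zeta\le1$. Fix an integer $\ell\ge p+2$ and put $\eta=\zeta^\ell$. Let $P$ be a polynomial in $x$ of degree at most two, and set $w=u_r-P$. For a small vector $h\in\mathbb R^m$ write
$$
\Delta_hv=v(\cdot+h)-v,\qquad\Lambda_h=\Lambda+\Lambda(\cdot+h),\qquad Y_h=|\Delta_hV|+\Lambda_h^{p/2}|\Delta_h\xi| .
$$
From (4.1) and (4.2),
$$
\Delta_h[F_Q]:\Delta_hU\ge c|\Delta_hV|^2-C\Lambda_h^p|\Delta_h\xi|^2,
$$
$$
|\Delta_h[F_Q]|\le C\Lambda_h^{p/2-1}Y_h,\qquad|\Delta_h[F_\xi+\lambda J_\xi]|\le C\Lambda_h^{p/2}Y_h .
$$
Test (4.4) with $\varphi_h=\Delta_{-h}(\eta\Delta_hw)$. Since $\Delta_hD^2w=\Delta_hU$, Young's inequality yields
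$$
\begin{aligned}
c\int\eta|\Delta_hV|^2\le&-\int a\,\partial_tu_r\cdot\varphi_h+C\int\Lambda_h^{p-2}\big(\zeta^{\ell-2}|\Delta_hDw|^2+\zeta^{\ell-4}|\Delta_hw|^2\big)\\
&+C\int\Lambda_h^p\big(\eta|\Delta_h\xi|^2+r^2\eta|\Delta_hDw|^2+r^2\zeta^{\ell-2}|\Delta_hw|^2\big).
\end{aligned}\tag{4.5}
$$

**Lemma 4.1.** *We have $U\in L^{p+2}_{\rm loc}$ and $DV\in L^2_{\rm loc}$ in space-time.*

*Proof.* Fix $r$ and take $P=0$. In this proof constants may depend on $r$ and on the Sobolev norms of $u$. Since $\|\varphi_h\|_{L^2}\le C|h|^2$ and $\partial_tu\in L^2$, inequality (4.5) gives
$$
\iint\eta|\Delta_hV|^2\le C|h|^2+C\iint\eta\Lambda_h^p|\Delta_h\xi|^2.
$$
Suppose that $U\in L_{\rm loc}^{p+s}$ for some $s\in[0,2]$. This is known for $s=0$. Estimate $|\Delta_h\xi|^{2-s}$ by Hölder continuity, and the remaining factors by Hölder's inequality. We obtain
$$
\iint\eta|\Delta_hV|^2\le C|h|^\gamma,\qquad\gamma=s+\alpha(2-s).\tag{4.6}
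$$

Let $U_\varepsilon$ be the spatial mollification of $U$. Locally, $\iint|U-U_\varepsilon|^p\le C\varepsilon^\gamma$ by (4.2) and (4.6). The Hölder continuity of $\xi$ gives $|U_\varepsilon|\le C_1\varepsilon^{\alpha-1}$. Taking $L=2C_1\varepsilon^{\alpha-1}$, we find locally
$$
\iint_{\{|U|>L\}}|U|^p\le CL^{-\gamma/(1-\alpha)}.
$$
Thus $U\in L_{\rm loc}^{p+s'}$ for all $s'<s+2\alpha/(1-\alpha)$. After finitely many steps we reach $s=2$. Then (4.6) holds with $\gamma=2$. ∎

We may now use the square integrable function
$$
Y=|DV|+r\Lambda^{p/2+1}.
$$

### 4.2. Testing with the curvature

**Lemma 4.2.** *For almost every time the following holds. Let $\psi=bU+d$, where the matrix field $b$ and the vector field $d$ belong to $W^{1,p+2}$ and have compact support in $B_1$. Then*
$$
\Big|\int a\,\partial_tu_r\cdot\psi\Big|\le C\int|b|Y^2+\Lambda^{p/2}Y|Db|+\Lambda^{p/2-1}Y|Dd|+r^2\Lambda|\psi| .
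$$

*Proof.* Put $\omega=\langle U\rangle^{p/2-1}$. By (4.1) and (4.2), $F_Q$ is a locally Lipschitz function of $(\xi,V)$, and the chain rule gives $|D[F_Q]|\le C\omega Y$. So (4.4) reads
$$
a\,\partial_tu_r=-\operatorname{div}q+q_0,\qquad|q|\le C\omega Y,\qquad|q_0|\le Cr^2\Lambda,
$$
with $q=\operatorname{div}F_Q-rF_\xi$ and $q_0=r\lambda\operatorname{div}J_\xi$. Here $q\in L^{(p+2)/p}$ and $\operatorname{div}q\in L^2$. Compactly supported functions in $W^{1,p+2}$ are therefore admissible test functions. This deals with $d$.

To treat $bU$, choose smooth maps $T_j$ with compact support in $\{Q\ne0\}$ such that
$$
|T_j(Q)|\le|Q|,\qquad|DT_j|\le C,\qquad T_j(Q)\to Q .
$$
Put $U_j=T_j(U)$ and $\vartheta=1+|V|$. Both $U_j$ and $\vartheta U_j$ are bounded Lipschitz functions of $V$, so they belong to $W^{1,2}$. Moreover $\omega|DU_j|\le C|DV|$, uniformly in $j$.

We do not know that $q\in L^2$, so we must approximate $U_j$ in a weighted norm. We use a commutator argument familiar from weighted Sobolev spaces (cf. [6]). For a standard mollifier $\chi_\varepsilon$,
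$$
\vartheta(x)D(U_j*\chi_\varepsilon)(x)=D\big((\vartheta U_j)*\chi_\varepsilon\big)(x)+\int D\chi_\varepsilon(y)\big(\vartheta(x)-\vartheta(x-y)\big)U_j(x-y)\,dy .
$$
On the support of $b$, the right side has $L^2$-norm at most
$$
\|D(\vartheta U_j)\|_{L^2}+C\|U_j\|_{L^\infty}\|D\vartheta\|_{L^2}.
$$
So the left side converges weakly in $L^2$ to $\vartheta DU_j$. Since $\omega\le C\vartheta$, we have $q/\vartheta\in L^2$. Testing with $b(U_j*\chi_\varepsilon)$ and letting $\varepsilon\to0$ gives
$$
\Big|\int\operatorname{div}q\cdot bU_j\Big|\le\int|q|\big(|b||DU_j|+|Db||U_j|\big)\le C\int|b|Y^2+\Lambda^{p/2}Y|Db| .
$$
Finally, $bU_j\to bU$ in $L^2$. ∎

For $\varphi\in C_c^\infty(B_1)$, take $b=0$ and either $d=(I-a^{-1}a_0)\varphi$ or $d=a^{-1}\varphi$. Using (4.3), we get
$$
\Big|\int(a-a_0)\partial_tu_r\cdot\varphi\Big|\le Cr^\beta\|\varphi\|_{C^1}\int_{\operatorname{supp}\varphi}\big(Y^2+\Lambda^p\big),\tag{4.7}
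$$
$$
\Big|\int\partial_tu_r\cdot\varphi\Big|\le C\|\varphi\|_{C^1}\int_{B_1}\big(\Lambda^{p/2-1}Y+Y^2\big).\tag{4.8}
$$

### 4.3. A Caccioppoli inequality

Put $\mathcal G(X)=|X|^2+|X|^p$. With $w=u_r-P$ as before, define the *excess*
$$
\Phi(z_0,r,P)=\frac1{|\mathcal C_1|}\iint_{\mathcal C_1}\mathcal G(Dw)+r^\beta .
$$
In §4.3 and §4.4 we assume $K^{-1}\le\langle D^2P\rangle\le K$, and constants may depend on $K$.

**Lemma 4.3.** *If $\Phi=\Phi(z_0,r,P)$ is sufficiently small, then*
$$
\sup_{|t|<1/16}\int_{B_{1/2}}|Dw|^2+\iint_{\mathcal C_{1/2}}\big(Y^2+\mathcal G(D^2w)\big)\le C\Phi .
$$

*Proof.* Take $\zeta=1$ on $\mathcal C_{1/2}$, and write $Q=D^2P$ and $X=D^2w=U-Q$. The function $rDw=\xi-rDP$ has oscillation at most $Cr^\beta$, and $|Dw|\le1$ somewhere. Together with the bound on $Q$, this gives
$$
r|Dw|\le Cr^\beta,\qquad|X|\le C\Lambda,\qquad\Lambda^{p-2}|X|^2\le C\mathcal G(X),\qquad\Lambda^p\le C(1+\mathcal G(X)).
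$$
We collect the error terms in
$$
Z=\zeta^{\ell-2}\big(\mathcal G(X)+r^\beta\big)+\zeta^{\ell-4}\Lambda^{p-2}|Dw|^2 .
$$
In (4.5) take $h=se_i$, divide by $s^2$, let $s\to0$ and sum over $i$. Lemma 4.1 justifies the limit, and we obtain
$$
c\int\eta Y^2\le\int a\,\partial_tu_r\cdot\operatorname{div}(\eta Dw)+C\int r^2\eta\Lambda^{p+2}+C\int Z.\tag{4.9}
$$

*The term of growth $p+2$.* By (4.3) and integration by parts,
$$
r^2\int\eta\langle U\rangle^p|U|^2=r\int\eta\langle U\rangle^pU:D(\xi-\xi_0)\le Cr^{1+\beta}\int\big(\eta\Lambda^{p/2+1}|DV|+\zeta^{\ell-1}\Lambda^{p+1}\big).
$$
Young's inequality then gives
$$
\int r^2\eta\Lambda^{p+2}\le Cr^\beta\int\eta Y^2+C\int Z.\tag{4.10}
$$

*The time derivative.* Let $B=I-a^{-1}a_0$, so that $|B|\le Cr^\beta$ and $|DB|\le Cr\Lambda$. The function $\psi=B\operatorname{div}(\eta Dw)$ has the form required in Lemma 4.2, with
$$
bU=\eta B\operatorname{tr}U,\qquad d=B(D\eta\cdot Dw-\eta\operatorname{tr}Q).
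$$
These fields satisfy
$$
|b|\le Cr^\beta\eta,\qquad\Lambda|Db|+|Dd|\le C\big(r\eta\Lambda^2+r^\beta\zeta^{\ell-1}\Lambda+\zeta^{\ell-2}|Dw|\big),\qquad r^2\Lambda|\psi|\le CZ .
$$
Hence, for every $\kappa>0$,
$$
\Big|\int(a-a_0)\partial_tu_r\cdot\operatorname{div}(\eta Dw)\Big|\le(\kappa+Cr^\beta)\int\eta Y^2+C_\kappa\int\big(r^2\eta\Lambda^{p+2}+Z\big).
$$
Insert this and (4.10) into (4.9). Choose first $\kappa$ and then $r^\beta\le\Phi$ small. Since $a_0$ is constant and symmetric, and $|\partial_t\eta||Dw|^2\le CZ$, we get
$$
\frac12\frac d{dt}\int\eta\,a_0Dw:Dw+c\int\eta Y^2\le C\int Z.\tag{4.11}
$$
The time differentiation is legitimate because $w\in L^2W^{2,2}\cap W^{1,2}L^2$.

*The error term.* Let $S(Q)=\langle Q\rangle^{p-2}Q$. Then
$$
(S(U)-S(Q)):X\ge c\,\mathcal G(X),\qquad|S(U)-S(Q)|\le C\Lambda^{p-2}|X|,\qquad|D[S(U)]|\le C\Lambda^{p/2-1}Y .
$$
Integration by parts gives
$$
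\int\zeta^{\ell-2}\mathcal G(X)\le C\int\big(\zeta^{\ell-2}\Lambda^{p/2-1}Y+\zeta^{\ell-3}\Lambda^{p-2}|X|\big)|Dw| .
$$
By Young's inequality and absorption,
$$
\int\zeta^{\ell-2}\mathcal G(X)\le\kappa\int\eta Y^2+C_\kappa\int\zeta^{\ell-4}\Lambda^{p-2}|Dw|^2 .
$$
The choice $\ell\ge p+2$ means that $(\ell-4)p\ge(\ell-2)(p-2)$. So for every $\kappa'>0$,
$$
\zeta^{\ell-4}\Lambda^{p-2}|Dw|^2\le\kappa'\zeta^{\ell-2}|X|^p+C_{\kappa'}\mathcal G(Dw).
$$
Combining the last two estimates, we have for every $\kappa>0$
$$
\int Z\le\kappa\int\eta Y^2+C_\kappa\int_{B_1}\big(\mathcal G(Dw)+r^\beta\big).
$$
Insert this into (4.11) and integrate in time. This bounds the terms involving $Dw$ and $Y$. The last display then bounds the integral of $\mathcal G(X)$. ∎

### 4.4. Decay of the excess

**Lemma 4.4.** *There are $\theta\in(0,1/4)$ and $\varepsilon_*>0$ such that, if $\Phi=\Phi(z_0,r,P)\le\varepsilon_*$, then some polynomial $P'$ of degree at most two satisfies*
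$$
\Phi(z_0,\theta r,P')\le\tfrac12\Phi,\qquad|D^2P'-D^2P|\le C\sqrt\Phi .
$$

*Proof.* The function $F$ is smooth near $(\xi_0,Q)$. Taylor's formula for small $X$, and (4.1) otherwise, give
$$
|F_Q(\xi,U)-F_Q(\xi_0,Q)-F_{QQ}(\xi_0,Q)X|\le C\big(\mathcal G(X)+r^\beta\big).
$$
By (4.4) and (4.7), every $\varphi\in C_c^\infty(B_{1/2})$ therefore satisfies
$$
\Big|\int a_0\partial_tw\cdot\varphi+F_{QQ}(\xi_0,Q)D^2w:D^2\varphi\Big|\le C\|\varphi\|_{C^2}\int_{B_{1/2}}\big(\mathcal G(X)+Y^2+r^\beta\big).\tag{4.12}
$$
By Lemma 4.3, the integral of the right side over $|t|<1/16$ is at most $C\Phi\|\varphi\|_{C^2}$.

Suppose the lemma fails, for constants $\theta$ and $C$ to be fixed below, along a sequence $(z_j,r_j,P_j)$ with excess $\varepsilon_j^2\to0$. Put $v_j=(w_j-c_j)/\varepsilon_j$. Here the constant $c_j$ is chosen so that a fixed smooth weighted mean of $v_j(0,\cdot)$ over $B_{1/2}$ vanishes.

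By Lemma 4.3 and (4.12), $\partial_tv_j$ is bounded in $L^1W^{-k,2}$ on $\mathcal C_{1/2}$, for large $k$. In particular the weighted means of $v_j$ stay bounded in time, so $v_j$ is bounded in $L^2W^{2,2}$. By the Aubin–Lions–Simon lemma [16, Corollary 4], a subsequence converges strongly in $L^2W^{1,2}$.

We may assume that the frozen coefficients converge. By (4.12), the limit $v$ solves a uniformly parabolic system with constant coefficients. Let $P_v$ be the quadratic Taylor polynomial of $v(0,\cdot)$ at the origin. Interior estimates give, with $C_0$ independent of $\theta$ and of the sequence,
$$
|D^2P_v|\le C_0,\qquad|Dv-DP_v|\le C_0\theta^2\quad\text{on }\mathcal C_\theta .
$$

It remains to treat the $p$-th power in the excess. On $B_{1/2}$ we have
$$
\|Dw\|_{L^p}^p\le\kappa\|D^2w\|^p_{L^p}+C_\kappa\|Dw\|_{L^2}^p\qquad\text{for every }\kappa>0 .
$$
Lemma 4.3 thus gives $\iint_{\mathcal C_{1/2}}|Dw_j|^p\le C\kappa\varepsilon_j^2+C_\kappa\varepsilon_j^p$. As $p>2$, this integral is $o(\varepsilon_j^2)$.

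Now set $P_j'(x)=\theta^{-2}(P_j+c_j+\varepsilon_jP_v)(\theta x)$. Then $|D^2P_j'-D^2P_j|\le C_0\varepsilon_j$, and
$$
\limsup_{j\to\infty}\varepsilon_j^{-2}\Phi(z_j,\theta r_j,P_j')\le C_0^2\theta^2+\theta^\beta .
$$
For small $\theta$ the right side is less than $1/2$, a contradiction. ∎

**Proposition 4.5.** *Suppose that $\Phi(z_0,r_j,P_j)\to0$ and $D^2P_j=Q_*$, where $\langle Q_*\rangle>0$. Then $u$ is smooth near $z_0$.*

*Proof.* Choose $K$ with $2/K\le\langle Q_*\rangle\le K/2$, and fix a large $j$. The excess $\Phi(z,r_j,P_j)$ is continuous in $z$, so it is small for all $z$ near $z_0$. At these points Lemma 4.4 can be iterated indefinitely, because the changes in $D^2P$ are dominated by a small geometric series.

By Lemma 4.3, the mean square oscillation of $D^2u$ over $\mathcal C_s(z)$ then decays like a positive power of $s$. Campanato's criterion shows that $D^2u$ is Hölder continuous near $z_0$, with $\langle D^2u\rangle\ge1/K$. By Lemma 4.1, $D^3u\in L^2$ there.

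After multiplication by $a^{-1}$, the equation takes the form
$$
\partial_tu=-\operatorname{div}(c*D^3u+b)+e*D^3u+d,\qquad c=a^{-1}F_{QQ}.
$$
Here $b,c,d,e$ are smooth functions of $(Du,D^2u)$, and $*$ denotes a contraction. Let $c_0=c(z_0)$, and let $L_0$ be the corresponding constant coefficient operator of order four. Then $v=Du$ solves
$$
\partial_tv+L_0v=D^2*\big((c_0-c)*D^2v-b\big)+D*\big(e*D^2v+d\big).
$$
After the substitution $v\mapsto a_0^{1/2}v$, this is a divergence form system which satisfies the Legendre–Hadamard condition near $z_0$. Its coefficients and data are Hölder continuous. The interior Schauder theory for such systems (see [9]) shows that $D^2v$ is Hölder continuous.

The coefficients now have one more Hölder continuous spatial derivative. Difference quotients and induction give all spatial derivatives of $u$, and the equation gives the time derivatives. ∎

### 4.5. The size of the singular set

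*Proof of Theorem 1.2.* By Lemma 4.1, the measure
$$
d\nu=\big(|D[V(D^2u)]|^2+(1+\langle D^2u\rangle)^{p+2}\big)\,dx\,dt
$$
is locally finite. Put
$$
\Sigma=\Big\{z:\limsup_{r\to0}r^{-m-2-\gamma}\nu(\mathcal C_r(z))>0\text{ for every }\gamma>0\Big\}.
$$
By Vitali's covering lemma, $\Sigma$ has parabolic dimension at most $m+2$. A cylinder of radius $r$ meets a set of times of length $2r^4$. Integrating the covering sums in time therefore gives the assertion about slices.

Let $z_0\notin\Sigma$, and put $e(t)=\int_{B_1}Y^2\,dx$. For some $\gamma>0$ and all small $r$,
$$
\Theta:=\int_{-1}^1e\,dt\le2r^{-m-2}\nu(\mathcal C_r(z_0))\le r^\gamma .
$$
Fix $\chi\in C_c^\infty(B_1)$ with $\int\chi=1$, and define
$$
Q_r(t)=\int U\chi\,dx,\qquad\tilde Q_r(t)=\int U\,2^m\chi(2x)\,dx .
$$
Then $\tilde Q_r(0)=Q_{r/2}(0)$. Poincaré's inequality for $V$, together with (4.2), gives
$$
\int_{B_1}|U-Q_r(t)|^p\le Ce(t).\tag{4.13}
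$$
Insert this into (4.8), and use $e^{1-1/p}\le\sqrt e+e$. The result is
$$
\Big|\int\partial_tu_r\cdot\varphi\Big|\le C\|\varphi\|_{C^1}\Big((1+|Q_r(t)|)^{p/2-1}\sqrt{e(t)}+e(t)\Big).\tag{4.14}
$$
After integration by parts, this bounds the time derivatives of $Q_r$, $\tilde Q_r$ and $\int Du_r\,\chi$.

To compensate for the factor involving $Q_r$, let $L=1+|Q_r(0)|$ and restrict to the interval $I=(-L^{2-p},L^{2-p})$. As long as $|Q_r(t)-Q_r(0)|\le1$, the variation of $Q_r$ and $\tilde Q_r$ within $I$ is at most
$$
C\big(L^{p/2-1}|I|^{1/2}\Theta^{1/2}+\Theta\big)\le C\Theta^{1/2}.
$$
For small $r$, a continuity argument extends this bound to all of $I$. Some $t\in I$ satisfies $e(t)\le L^{p-2}\Theta$. Applying (4.13) at that time, we conclude that
$$
|Q_{r/2}(0)-Q_r(0)|\le C\big(1+|Q_r(0)|\big)r^{\gamma/p}.
$$
Along $r=2^{-j}$, the tensors $Q_r(0)$ therefore remain bounded and converge to some $Q_*$.

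Since $L$ is now bounded, the same continuity argument works on the whole interval $(-1,1)$. Thus $Q_r(t)\to Q_*$ uniformly in $t$, and the oscillation in time of $\int Du_r\,\chi$ tends to zero. By (4.13),
$$
\iint_{\mathcal C_1}|U-Q_*|^p\to0 .
$$
If $\langle Q_*\rangle=0$, this is alternative (b). Otherwise choose $P$ with $D^2P=Q_*$ and $\int D(u_r-P)\,\chi=0$ at $t=0$. Poincaré's inequality gives $\Phi(z_0,r,P)\to0$, and Proposition 4.5 yields alternative (a). ∎

## 5. Uniqueness and asymptotics

Both remaining theorems rest on a comparison between a rough immersion and a regular one. For a section $w$ of $N$ put
$$
\mathcal D(w)=\int_M|w|^2+|dw|^2+|\nabla^2w|^2+|\nabla^2w|^p .
$$

**Lemma 5.1.** *Let $f,g\in\mathscr V$ with $\|g\|_{C^2}\le K$ and $\langle A_g\rangle\ge1/K$. If $w=f-g$ is sufficiently small in $C^1$, then*
$$
c\,\mathcal D(w)-C\|w\|_{L^2}^2\le E(f)-E(g)-E'(g)w\le C\,\mathcal D(w),\tag{5.1}
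$$
$$
c\,\mathcal D(w)-C\|w\|^2_{L^2}\le\big(E'(f)-E'(g)\big)w,\tag{5.2}
$$
$$
\big|\big(E'(f)-E'(g)\big)\psi-E''(g)(w,\psi)\big|\le C\,\mathcal D(w)\|\psi\|_{C^2}.\tag{5.3}
$$
*The constants and the required smallness depend only on $K$ and the slice.*

*Proof.* In (5.1) and (5.2), first change $\nabla^2f$ to $\nabla^2g$ while keeping $df$ fixed. By (2.1), this produces an integrand comparable to
$$
|P_f^\perp\nabla^2w|^2+|P_f^\perp\nabla^2w|^p .
$$
All other terms are bounded by $C|dw|\big(|dw|+|\nabla^2w|+|\nabla^2w|^p\big)$. The estimates follow from (2.3), the smallness of $w$ in $C^1$, and the inequality $\|dw\|^2_{L^2}\le\kappa\|\nabla^2w\|^2_{L^2}+C_\kappa\|w\|_{L^2}^2$.

For (5.3), use Taylor's formula where $|\nabla^2w|$ is small, and the growth bounds on $\mathcal L$ elsewhere. ∎

### 5.1. Weak–strong uniqueness

We use the relative energy method (cf. [8]).

*Proof of Theorem 1.3.* Suppose that $f_s\circ\sigma=g_s$ for a $W^{2,p}$-diffeomorphism $\sigma$, and that (1.2) holds from time $s$. This is true for $s=0$. On an interval $[s,s+\tau]$, represent both solutions in a slice about $g_s$, keeping their names. The family $g$ remains smooth. By Remark 2.3 and compactness, $\tau$ can be chosen independently of $s$, and so small that Lemma 5.1 applies.

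Let $w=f-g$ and $\mathcal R=E(f)-E(g)-E'(g)w$, and denote time derivatives by dots. From (1.2) for $f$ and the equation for $g$,
$$
\mathcal R(t)\le\int_s^t-\|\dot f\|_f^2+\|\dot g\|^2_g+(\dot g,\dot w)_g-E''(g)(w,\dot g).
$$
By (5.3) with $\psi=\dot g$, and by (1.1) for both solutions,
$$
-E''(g)(w,\dot g)\le(\dot f,\dot g)_f-\|\dot g\|^2_g+C\,\mathcal D(w).
$$
The integrand is therefore at most
$$
-\|\dot w\|^2_f+(\dot g,\dot w)_g-(\dot g,\dot w)_f+C\,\mathcal D(w)\le-c\|\dot w\|^2_{L^2}+C\,\mathcal D(w).
$$
Also $\|w(t)\|^2_{L^2}\le\tau\int_s^t\|\dot w\|^2_{L^2}$. For small $\tau$, (5.1) now gives $\mathcal D(w(t))\le C\int_s^t\mathcal D(w)$. Hence $w=0$ by Gronwall's lemma.

On $[s,s+\tau]$ the solution $f$ thus satisfies the energy equality, so (1.2) also holds from time $s+\tau$. Finitely many such steps cover $[0,T]$. ∎

### 5.2. Convergence

The next lemma is a form of the Łojasiewicz–Simon inequality [17] that needs closeness only in $C^1$.

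**Lemma 5.2.** *Let $f_\infty$ be a non-degenerate critical point, and take a slice with $\tilde f=f_*=f_\infty$. Given $E_0$, there are $\theta\in(0,1/2]$ and $C$ such that*
$$
|E(f)-E(f_\infty)|^{1-\theta}\le C\|E'(f)\|_{L^2}
$$
*for all $f\in\mathscr V$ with $E(f)\le E_0$ that are sufficiently $C^1$-close to $f_\infty$.*

*Proof.* We may assume that $G=\|E'(f)\|_{L^2}\le1$. Let $\mathcal X$ be spanned by the first eigensections of the Laplacian of $N$. Take enough of them that, for $w\in\mathcal X^\perp$ and $g$ near $f_\infty$ in $C^2$, the terms $C\|w\|_{L^2}^2$ in (5.1) and (5.2) can be absorbed.

Then the elliptic operator $E''(f_\infty)$ is positive definite on $\mathcal X^\perp$. The Euler–Lagrange operator is analytic from $C^{4,1/2}$ to $C^{0,1/2}$ near $f_\infty$. For small $y\in\mathcal X$, the analytic implicit function theorem gives immersions
$$
g_y\in f_\infty+y+\mathcal X^\perp,\qquad g_0=f_\infty,\qquad E'(g_y)=0\ \text{ on }\mathcal X^\perp .
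$$
The function $e(y)=E(g_y)$ is analytic on a finite-dimensional space. It therefore satisfies Łojasiewicz's inequality $|e(y)-e(0)|^{1-\theta}\le C|e'(y)|$ near $0$, for some $\theta\in(0,1/2]$.

Let $y$ be the projection of $f-f_\infty$ onto $\mathcal X$, and put $w=f-g_y\in\mathcal X^\perp$. By (5.2), $c\,\mathcal D(w)\le G\|w\|_{L^2}$, so $\mathcal D(w)\le CG^2$. Then (5.1) gives $|E(f)-e(y)|\le CG^2$, and (5.3) gives $|e'(y)|\le CG$. The lemma follows. ∎

*Proof of Theorem 1.4.* Since $\lambda+\delta>0$, the energy bounds the volume. By (1.2) there are times $t_j\to\infty$ at which (1.1) holds and $\|\partial_tf\|_f\to0$. Apply Theorem 3.4, pass to a slice about the limit, and use Lemma 3.2 for families constant in time. This proves the first assertion.

Now let $f_\infty$ be non-degenerate. By (1.2), for almost every $s$,
$$
I(s):=\int_s^\infty\|\partial_tf\|_f^2\le E(f_s)-E(f_\infty).
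$$
Fix a large $j$. After a fixed translation, represent the solution from time $t_j$ onwards in the slice about $f_\infty$, as in Remark 2.3. While it stays in the neighbourhood of Lemma 5.2, we have $I^{1-\theta}\le C\|\partial_tf\|_f$. By (2.3), it follows that
$$
-\frac d{dt}I^\theta\ge c\|\partial_tf\|_{L^2}
$$
as long as $I>0$. Once $I=0$, the representation is stationary.

The $L^2$-length of the trajectory is thus at most $CI(t_j)^\theta$. For large $j$, (2.2) and (2.4) show that the trajectory never leaves the neighbourhood and converges in $C^1$. At the later times $t_i$, the diffeomorphisms relating this representation to the convergent sequence of the first assertion are uniformly bi-Lipschitz. Passing to a limit of them identifies the limit of the trajectory as a reparametrised translate of $f_\infty$. ∎

*Proof of Corollary 1.5.* Let $c_*>0$ be the minimum over $s>0$ of $s^{-m}\big(\frac1p(\delta^2+s^2)^{p/2}+\lambda\big)$. Chen's inequality [7] states that $\int|\operatorname{tr}A|^m\,d\mu\ge m^m|S^m|$ for closed immersed submanifolds. It extends to $W^{2,p}$ by density. Hence
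$$
E(f)\ge c_*\int|A|^m\,d\mu\ge c_*m^{-m/2}\int|\operatorname{tr}A|^m\,d\mu\ge c_*m^{m/2}|S^m| .
$$
A sphere of suitable radius attains this bound, so the bound equals $E_*$. Equality forces $f$ to be umbilic almost everywhere. The trace-free Hessian is overdetermined elliptic for $m\ge2$, so the graph representations of such an immersion are smooth. It is therefore a round sphere.

Consider critical points whose energies tend to $E_*$. By Theorem 3.4 and Lemma 3.2, a subsequence converges, after translation and reparametrisation, to a round sphere. By Lemma 5.2, their energies eventually equal $E_*$. So for some $\varepsilon>0$, every critical point with energy below $E_*+\varepsilon$ is a round sphere. Theorem 1.4 completes the proof. ∎

## 6. Epilogue

The solutions constructed here are global, admit every test function, and satisfy an equation that does not depend on a reference immersion. Two questions remain open.

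1. Is the singular set empty? For $\int1+|A|^p$, our results give a flow with no loss of immersedness and no change of topology, and they confine possible curvature singularities to a small set. They do not give the smoothness at every point asked for in [14].

2. Are dissipative solutions unique when no smooth non-degenerate solution is available for comparison? For the difference $w$ of two rough solutions, the term $\int|A|^p|dw|^2$ has to be controlled by the degenerate quantity $\int|A|^{p-2}|\nabla^2w|^2$ and lower order terms. The estimates of Section 4 do not provide this near the singular set.
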